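# Crossroll stability boundary of convection rolls in binary mixtures at small Lewis number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roll convection in a binary mixture with separation ratio $\psi>0$ between rigid, conducting, impermeable plates is analysed in the limit of small Lewis number $L$. The rolls converge to those of the pure fluid, but their stability boundaries do not. We prove, for the full Oberbeck–Boussinesq equations, that the stationary crossroll boundary is asymptotically $\psi\ln(1/L)=\mu_*$, where $\mu_*$ is determined by the pure-fluid roll alone. Near onset $\mu_*\propto(r-1)^{3/2}$, with $r$ the reduced Rayleigh number. Every roll that obeys a simple condition on its wall strain is unstable, for any fixed $\psi>0$, once $L$ is small enough.

## 1. Introduction

In a mixture with positive Soret coupling, heating from below accumulates the lighter component at the bottom plate. The resulting buoyancy starts convection early and favours squares. Stronger heating stirs the solute into thin layers, and the squares give way, through crossrolls (CRs), to rolls. Liquids have $L\approx10^{-2}$ and colloids much less, so the behaviour of this transition at small $L$ matters.

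Huke, Lücke, Büchel & Jung (2000, hereafter HLBJ) computed the stability balloon of the rolls by a Galerkin method. They found that its lowest point lies on the CR boundary, and that for $r>1$ it is close to the balloon of the pure fluid. Stable rolls were absent altogether only at small Prandtl number and large $\psi$ (see also Huke & Lücke 2002). Later work includes numerics for colloids (Huke, Pleiner & Lücke 2007) and a few-mode model (Weggler, Huke & Lücke 2010). The last authors note that the computed CR boundary depends on resolution at small $L$. We know of no asymptotic or rigorous determination of it in this limit.

In this paper we give one, without truncation and for rolls of finite amplitude. The result is

$$\psi\ln(1/L)\simeq\mu_*(r,k,\sigma),$$

with instability for larger $\psi$. Thus a mixture does not acquire the stability properties of a pure fluid as $L\to0$, although its concentration becomes uniform. The reason is that a concentration modulation along the roll axis decays only at a rate of order $L$. The axial flow that it drives feeds it at a rate of order $\psi L\ln(1/L)$.

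Several ingredients are borrowed. Bensimon, Pumir & Shraiman (1989) expanded about the pure-fluid roll in their theory of two-dimensional travelling waves. The layers of a passive scalar in rolls were described by Shraiman (1987) and Young, Pumir & Pomeau (1989), and streamline averaging by Rhines & Young (1983). Our streamwise and core estimates adapt those of Novikov, Papanicolaou & Ryzhik (2005) to no-slip plates. Conjugate fields were used for cellular flows by Fannjiang & Papanicolaou (1994).

Section 2 contains the equations, assumptions and basic inequalities. In §3 we construct the rolls and derive a logarithmic law for their concentration field. In §4 this law gives the stability boundary. Section 5 is a summary.

## 2. Mathematical foundations

### 2.1. System and basic equations

We use the units of HLBJ, with the plates at $z=0,1$. The total fields obey

$$\sigma^{-1}D_t\mathbf v=-\nabla p+\nabla^2\mathbf v+(T+C)\mathbf e_z,\qquad\nabla\cdot\mathbf v=0,$$
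$$D_tT=\nabla^2T,\qquad D_tC=L\nabla^2(C-\psi T).\tag{2.1}$$

At the plates $\mathbf v=0$, $T=\pm R/2$ and $\partial_z(C-\psi T)=0$. Here $\sigma$ is the Prandtl number and $R=rR_c$ the Rayleigh number, where $R_c$ is the pure-fluid threshold.

Put $\psi'=\psi/(1-L)$ and $S=C+L\psi'T$ (cf. Knobloch 1980). The buoyancy becomes $(1-L\psi')T+S$, and

$$D_tS=L\nabla^2S,\qquad\partial_zS=\psi'\partial_zT\ \text{ at the plates}.\tag{2.2}$$

### 2.2. Symmetries and assumptions

From now on $\nabla$ and $\Delta$ act in $(x,z)$. All fields are mirror symmetric about $x=0$ and $x=\ell=\pi/k$, so we work in the cell $\Omega=(0,\ell)\times(0,1)$. *Even* and *odd* refer to the map $(x,z)\mapsto(\ell-x,1-z)$.

A roll has velocity $\mathbf U=(U,W)=(-\Phi_z,\Phi_x)$ with $\Phi$ even, and $\Phi=0$ on $\partial\Omega$. Its temperature $T$ and its field $S=\psi'\chi$ are odd, and

$$\mathbf U\cdot\nabla\chi=L\Delta\chi,\qquad\partial_n\chi=\partial_nT\ \text{ on }\partial\Omega.\tag{2.3}$$

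By Hopf's lemma $q=-T_z(x,0)>0$. We write $Q=\int_0^\ell q\,dx=\ell R\,Nu$, with $Nu$ the Nusselt number, and $\rho=z(1-z)$.

Fix $(r,k,\sigma)$ and a pure-fluid roll $(\Phi_0,T_0)$. We assume:

* **(A1)** $\Phi_0/(\rho^2\sin kx)$ is positive on $\overline\Omega$. The only critical point of $\Phi_0$ in $\Omega$ is a nondegenerate maximum.
* **(A2)** The roll is a nondegenerate solution in its own symmetry class. In the pure fluid it has no real CR eigenvalue $s\ge0$ for any $b\ge0$ (see §2.3).

(A1) says that the roll is a single eddy. (A2) holds in the interior of the pure-fluid stability balloon. Both hold near onset (§4.4).

The flow separates from the lower plate at $(0,0)$ and attaches to it at $(\ell,0)$. The strains at these points are

$$\gamma_s=\partial_z^2W_0(0,0)>0,\qquad\gamma_a=-\partial_z^2W_0(\ell,0)>0 .$$

Throughout, $0<\psi\le\psi_1$ with $\psi_1$ arbitrary but fixed, $\Lambda=\ln(1/L)$ and $\alpha=1/10$. Constants in $\lesssim$ and $\asymp$ do not depend on $L$ or $\psi$. We write $a\lessapprox a'$ if $a\lesssim L^{-\eta}a'$ for every $\eta>0$, and $O(L^\infty)$ for terms smaller than every power of $L$. The $L^2(\Omega)$ norm is $\|\cdot\|$, and $\int_{\rm pl}$ is the integral over both plates.

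### 2.3. Stability analysis

CR perturbations have the form $(\mathbf u,\theta,c,p)\,e^{st}\cos by$, with axial velocity $v\,e^{st}\sin by$. Here $\mathbf u=(u,w)$, and $c$ perturbs $S$. The fields $u,w,\theta,c$ are even and $v,p$ are odd. This is the symmetry class of the CR mode of HLBJ. We take $s$ real and nonnegative. The equations are

$$\begin{aligned}
\sigma^{-1}(s\mathbf u+\mathbf U\cdot\nabla\mathbf u+\mathbf u\cdot\nabla\mathbf U)&=-\nabla p+(\Delta-b^2)\mathbf u+[(1-L\psi')\theta+c]\,\mathbf e_z,\\
\sigma^{-1}(s+\mathbf U\cdot\nabla)v&=bp+(\Delta-b^2)v,\qquad\nabla\cdot\mathbf u+bv=0,\\
(s+\mathbf U\cdot\nabla)\theta+\mathbf u\cdot\nabla T&=(\Delta-b^2)\theta,
\end{aligned}\tag{2.4}$$

with $\mathbf u=0$ and $v=\theta=0$ at the plates, and

$$\mathbf U\cdot\nabla c-L(\Delta-\kappa)c=-\psi'\mathbf u\cdot\nabla\chi,\qquad\partial_nc=\psi'\partial_n\theta,\qquad\kappa=b^2+s/L.\tag{2.5}$$

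For given $c$, we call the solution of (2.4) the *response* to $c$. Let $\|f\|_{n,b}=\sum_{j\le n}(1+b)^{n-j}\|f\|_{H^j}$. For base flows near $(\Phi_0,T_0)$ in $C^{3,\alpha}$,

$$\|(\mathbf u,v,\theta)\|_{2,b}\lesssim\|c\|\quad(s\ge0),\qquad\|(\mathbf u,v)\|_{3,b}+\|\theta\|_{H^4}\lesssim\|c\|_{1,b}\quad(0\le s\le1).\tag{2.6}$$

For bounded $b^2+s$ this follows from (A2), the Fredholm alternative and continuity. The limit $b\to0$ is regular because the odd pressure has zero mean. For large $b^2+s$, the terms containing the base flow are absorbed in the standard Stokes and Laplace estimates. Reflection in the sides removes the corners, so no corner regularity is needed.

For bounded $b$ and $s$, the field $V=-v/b$ solves an elliptic equation with source $-p$. Hence

$$\|V\|_{H^3}\lesssim\|p\|_{H^1}\lesssim\|c\|.\tag{2.7}$$

### 2.4. Estimates along streamlines

The estimates here and in §3.1 are uniform for $(\Phi,T)$ in a small $C^{3,\alpha}$ neighbourhood of $(\Phi_0,T_0)$. Near $\partial\Omega$, (A1) gives

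$$\Phi\asymp\rho^2\sin kx,\qquad|\nabla\Phi|\asymp\rho(\rho+\sin kx),\qquad|\nabla^2\Phi|\lesssim\rho+\sin kx.\tag{2.8}$$

The field $Y=\mathbf U/\rho$ is $C^1$, is tangent to $\partial\Omega$, and has hyperbolic saddles at the corners. We write $Y\varphi=Y\cdot\nabla\varphi$.

Let $t$ be the time along $Y$ and $h=\Phi$, so that $\rho\,dx\,dz=dh\,dt$. Near a corner $|d\rho/dt|\asymp\rho$, and on a streamline $\rho\gtrsim h^{1/2}$. The period therefore satisfies $1\lesssim\tau(h)\lesssim\ln(2+1/h)$. The time spent in $\{\rho<\delta\}$ is $O(\ln(2+\delta^2/h))$, and it vanishes unless $h\lesssim\delta^2$.

We shall use

$$\Big(\operatorname*{osc}_{\Phi=h}\varphi\Big)^2\le\tau(h)\oint|Y\varphi|^2dt,\qquad\int_{\rm pl}|\varphi|\lesssim\delta^{-2}\int_{\rho<\delta}\rho|\varphi|+\delta^{1/2}\|\nabla\varphi\|,\tag{2.9}$$

and the norms

$$\|\varphi\|_\rho^2=\int\rho\varphi^2,\qquad\|\varphi\|_*^2=\|\varphi\|_{H^1}^2+L^{-1}\|Y\varphi\|_\rho^2 .$$

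An odd function vanishes somewhere on each streamline. Integrate the first inequality in (2.9) over $h>L^{10}$. The remaining region has area $O(L^5)$ and is controlled by $H^1\subset L^4$. With $\delta=L^{1/3}$ in the second inequality, we obtain

$$\|\varphi\|_\rho\lessapprox L^{1/2}\|\varphi\|_*,\qquad\int_{\rm pl}|\varphi|\lessapprox L^{1/6}\|\varphi\|_*\qquad(\varphi\text{ odd}).\tag{2.10}$$

For general $\varphi$, let $\varphi^\circ$ be its mean on the segment $x=0$, $\frac14<z<\frac34$. Let $\langle\varphi\rangle=\int\rho\omega\varphi$ be its $\rho$-weighted mean over $\{\Phi<L^{1/2}\}$. The weight satisfies $\|\omega\|_\rho\lesssim L^{-1/4}$.

The mean of $\varphi$ on the adjacent arc of the streamline $h$ differs from $\varphi^\circ$ by $O(h^{1/2}\|\nabla\varphi\|)$. The argument for (2.10) therefore gives $\|(\varphi-\varphi^\circ)1_{\Phi<h}\|_\rho\lessapprox h\|\varphi\|_*$ for $L^{1/2}\le h\le L^{1/3}$. In particular $|\langle\varphi\rangle-\varphi^\circ|\lessapprox L^{1/4}\|\varphi\|_*$. For the same $h$ it follows that

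$$\|(\varphi-\langle\varphi\rangle)1_{\Phi<h}\|_\rho\lessapprox h\|\varphi\|_*,\qquad\int_{\rm pl}|\varphi-\langle\varphi\rangle|+|\langle\varphi\rangle-\varphi^\circ|\lessapprox L^{1/6}\|\varphi\|_*.\tag{2.11}$$

Finally, suppose that $\pm\mathbf U\cdot\nabla\varphi-L(\Delta-\kappa)\varphi=\rho G$ with $\kappa\ge0$. Let $\partial_n\varphi=\tilde q$ on the plates and $\partial_n\varphi=0$ on the sides. Multiply by $Y\varphi$ and use

$$\int\Delta\varphi\,Y\varphi=\int_{\rm pl}\tilde q\,Y\varphi+O(\|\nabla\varphi\|^2),\qquad\int\varphi\,Y\varphi=O(\|\varphi\|^2).$$

The plate term can be integrated by parts, because $Y=0$ at the corners. Thus, for any constant $a$,

$$L^{-1}\|Y\varphi\|_\rho^2\lesssim\|\nabla\varphi\|^2+\kappa\|\varphi\|^2+L^{-1}\|G\|_\rho^2+\|\tilde q\|_{C^1}\int_{\rm pl}|\varphi-a|.\tag{2.12}$$

## 3. Properties of the rolls

### 3.1. Boundary layers

Let $\chi$ be the odd solution of (2.3).

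**Energy.** Put $J=\int_{\rm pl}|\chi|$. Multiplying (2.3) by $\chi$ gives $\|\nabla\chi\|^2\lesssim J$, and then (2.12) gives $\|Y\chi\|_\rho^2\lesssim LJ$.

Let $M(h)=\max_{\Phi=h}|\chi|$. By (2.9), $\int M^2\tau^{-1}dh\le\|Y\chi\|_\rho^2$. The Cauchy–Schwarz inequality and the residence times of §2.4 then give

$$\int_{\rho<\delta}\rho|\chi|\lesssim\delta\,\ln^{1/2}(1/\delta)\,\|Y\chi\|_\rho .$$

Inserting this in (2.9) yields $J\lesssim\delta^{-1}(\Lambda LJ)^{1/2}+(\delta J)^{1/2}$. With $\delta=(L\Lambda)^{1/3}$ we find $J\lesssim(L\Lambda)^{1/3}$. Hence

$$\|\nabla\chi\|\lesssim(L\Lambda)^{1/6},\qquad\|Y\chi\|_\rho\lesssim L^{2/3}\Lambda^{1/6},\qquad\int_{\rho<L^{1/3}}\rho|\chi|\lesssim L\Lambda^{2/3}.\tag{3.1}$$

**Core.** Let $E(h)=\int_{\Phi>h}|\nabla\chi|^2$ and $h\ge L^{1/2}$. Multiply (2.3) by $\zeta^2Y\chi$, where $\zeta(\Phi)$ rises from 0 to 1 on $(h,2h)$. Since $Y\zeta=0$ and $|\nabla\zeta|\lesssim\rho/h$,

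$$\int_{\Phi>2h}\rho|Y\chi|^2\lesssim L(1+L/h^2)E(h),\qquad\text{so}\qquad\int_{h'>2h}M(h')^2dh'\lesssim L\Lambda E(h).$$

Next multiply (2.3) by $\zeta^2\chi$, with $\zeta$ now rising on $(2h,3h)$. The advective term drops out, and

$$E(3h)\lesssim h^{-2}\int_{2h}^{3h}M^2\lesssim L\Lambda h^{-2}E(h).$$

Iteration shows that $E(L^{1/2-\eta})=O(L^\infty)$ for every $\eta>0$. The function $M$ is nonincreasing by the maximum principle. Using interior estimates on discs of radius $L$, we conclude that

$$|\chi|+|\nabla\chi|=O(L^\infty)\quad\text{in the core }\{\Phi>L^{1/2-\eta}\}.\tag{3.2}$$

We call the complement of the core the *layer*.

**One-sided bound.** Let $m=\max_x|\chi(x,\frac12)|$. The sign of the boundary data excludes a minimum of $\chi$ on the lower plate and a maximum on the upper one. Hence $\chi\ge-m$ for $z\le\frac12$, and $\max_x\chi(x,z)\ge m$ for each such $z$.

Unless $m=O(L^\infty)$, (3.2) forces $\chi$ to fall from $m$ to $m/2$ within a distance $O(L^{1/2-\eta})$ on every line $\frac14<z<\frac12$. Testing (2.3) with $\chi$ truncated at $\pm m$ then gives

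$$m^2L^{\eta-1/2}\lesssim\int_{|\chi|<m}|\nabla\chi|^2\le2Qm .$$

Therefore

$$\chi\ge-m\ \text{ for }z\le\tfrac12,\qquad m\lessapprox L^{1/2}.\tag{3.3}$$

**Cross-stream derivative.** Let $Z=j(\Phi)\nabla\Phi/|\nabla\Phi|^2$, where the smooth function $j(h)$ equals $h$ near $0$ and vanishes beyond a small fixed value. By (2.8), $Z$ is Lipschitz and vanishes on $\partial\Omega$.

Put $G=Z\chi$, which is odd. Let $\varphi$ be the odd solution of $-\mathbf U\cdot\nabla\varphi-L\Delta\varphi=\rho G$ with $\partial_n\varphi=0$. The energy identity, (2.10) and (2.12) give $\|\varphi\|_*\lessapprox L^{-1/2}\|G\|_\rho$.

With $\{f,g\}=f_xg_z-f_zg_x$ one has, pointwise,

$$Z\chi\,\{\Phi,\varphi\}+j(\Phi)\{\varphi,\chi\}+Z\varphi\,\{\chi,\Phi\}=0 .$$

Integrating this and using $\{\Phi,\chi\}=L\Delta\chi$, we get

$$\|G\|_\rho^2=-L\int\big[j'(\Phi)\varphi\,\Delta\chi+Z\varphi\,\Delta\chi+Z\chi\,\Delta\varphi\big].$$

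On integration by parts the second derivatives in the last two terms cancel. By (3.1) and (2.10),

$$\|G\|_\rho^2\lesssim L\Big(\|\nabla\chi\|\,\|\varphi\|_{H^1}+\int_{\rm pl}|\varphi|\Big)\lessapprox L^{7/6}\|\varphi\|_* .$$

Hence

$$\|Z\chi\|_\rho\lessapprox L^{2/3}.\tag{3.4}$$

### 3.2. Existence of rolls

Let $f$ be odd and lie in a small closed ball of $C^\alpha$. By (A2) and the implicit function theorem, the steady flow and heat equations with buoyancy $(1-L\psi')T+f$ have a unique solution near $(\Phi_0,T_0)$. Let $\chi[f]$ be the corresponding solution of (2.3).

We have $\|\chi\|_{H^1}\lessapprox L^{1/6}$ and $\|\chi\|_{H^2}\lesssim L^{-1}$. Interpolation gives $\|\chi\|_{H^{9/8}}\lessapprox L^{1/48}$. Since $H^{9/8}$ embeds compactly in $C^\alpha$, Schauder's theorem gives a fixed point of $f\mapsto\psi'\chi[f]$ for small $L$.

Every such fixed point is a roll of the mixture. As $L\to0$ it satisfies

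$$(\Phi,T)\to(\Phi_0,T_0)\ \text{ in }C^{3,\alpha},\qquad C\to0\ \text{ in }C^\alpha.\tag{3.5}$$

All that follows applies to any of these rolls.

### 3.3. The solute current

The current $\chi\mathbf U-L\nabla\chi$ has an odd stream function $H$:

$$H_x=\chi W-L\chi_z,\qquad H_z=\chi\Phi_z+L\chi_x .$$

It equals $-LQ/2$ on $x=0$ and $LQ/2$ on $x=\ell$, and it is monotone along the plates. It vanishes at the centre, so $H=O(L^\infty)$ in the core.

The function $K=H-\chi\Phi$ obeys $K_x=-\Phi\chi_x-L\chi_z$ and $K_z=L\chi_x-\Phi\chi_z$. Solve these for $\nabla\chi$ and impose $\chi_{xz}=\chi_{zx}$. The result is an equation $\Delta K+\mathbf a\cdot\nabla K=0$ with $\mathbf a$ bounded for fixed $L$. The maximum principle gives $|K|\le LQ/2$.

Choose small $x_0,z_0>0$ such that $|W|\asymp\rho^2$ within $2x_0$ of the sides, and $\Phi_z>0$ for $0<z\le z_0$. For $x\in\mathcal I=[x_0,\ell-x_0]$, integrate the identity

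$$\partial_z(H/\Phi)=-K\Phi_z/\Phi^2+L\chi_x/\Phi$$

from $z$ to $z_0$, where $H$ is negligible. This gives

$$|H(x,z)|\le\frac{LQ}2+L\int_0^{z_0}|\chi_x|\,dz+O(L^\infty)\qquad(x\in\mathcal I,\ z\le\tfrac12).\tag{3.6}$$

In particular $\int_{\mathcal I}|\chi\Phi|\,dx\lesssim L$.

Let $\xi(x)$ increase from 0 to 1 on $[\ell-2x_0,\ell-x_0]$, and put $\bar H(z)=\int\xi'H\,dx$. By (3.6) and (3.1), $|\bar H|\le LQ/2+O(L^{8/7})$. The definition of $H$ gives

$$\int W\chi\,dx=LQ+L\int\chi_z\,dx,\qquad I(z):=\int\xi W\chi\,dx=\frac{LQ}2-\bar H+L\int\xi\chi_z\,dx.\tag{3.7}$$

We shall integrate these against $dz/z$. By (3.1), the diffusive terms contribute $O(L\Lambda^{1/6})$ on $z>L^{1/3}$, and the whole region $z<L^{1/3}$ contributes $O(L\Lambda^{2/3})$.

A first consequence is

$$\int\rho|\chi|\lessapprox L.\tag{3.8}$$

To see this, it suffices to treat $L^{1/3}<z<\frac12$. For $x\in\mathcal I$ use the bound on $\chi\Phi$. Near $x=\ell$ we have $\rho\asymp-W/z$, and $|\chi|\le\chi+2m$ in the layer. The term in $\chi$ is $O(L\Lambda)$ by (3.7). The term in $m$ is $\lessapprox L$, because $\int_{\Phi<h}\rho\lesssim h\ln(1/h)$. The side $x=0$ is treated in the same way.

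### 3.4. The logarithmic law

We now show that, for every odd $V\in C^{1,\alpha}$ vanishing on the plates,

$$\int V\chi=L\Lambda\big(\mathcal C[V]+o(1)\|V\|_{C^{1,\alpha}}\big),\qquad\mathcal C[V]=\frac{Q_0}6\left(\frac{5V_z(0,0)}{\gamma_s}-\frac{3V_z(\ell,0)}{\gamma_a}\right).\tag{3.9}$$

Here $Q_0$ is the pure-fluid value of $Q$. We normalise $\|V\|_{C^{1,\alpha}}=1$.

**Corner contributions.** Let $\varpi(z)$ equal 1 for $z<z_0/2$ and 0 for $z>z_0$. The first identity in (3.7) gives

$$\int\varpi W\chi/z=\tfrac13LQ\Lambda+O(L\Lambda^{2/3}).$$

To evaluate $\int\varpi I\,dz/z$, fix a small $\eta>0$ and distinguish three ranges.

1. *$L^{1/3}<z<L^{1/4+\eta}$.* On the support of $\xi$ we have $W\le0$, so (3.3) gives $I\lesssim mz^2$. The integral is therefore at most $o(L)$. The bound on $\bar H$ shows that it is at least $-O(L\Lambda^{1/6})$.
2. *$L^{1/4+\eta}<z<L^{1/4-\eta}$.* The bound on $\bar H$ gives a contribution $O(\eta L\Lambda)$.
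3. *$z>L^{1/4-\eta}$.* Here $\bar H$ is evaluated in the core and is negligible. The contribution is $\frac12LQ(\frac14-\eta)\Lambda+o(L\Lambda)$.

Since $\eta$ is arbitrary,

$$\int\frac{\varpi\,\xi W\chi}{z}=\Big(\frac3{24}+o(1)\Big)LQ\Lambda,\qquad\int\frac{\varpi(1-\xi)W\chi}z=\Big(\frac5{24}+o(1)\Big)LQ\Lambda.\tag{3.10}$$

Physically, freshly injected solute travels in a wall layer of thickness $L^{1/3}$ and passes the separation corner only. Solute arriving from the opposite plate travels in a layer of thickness $L^{1/4}$ and passes both corners.

Let $V_1$ be the odd extension of $[a_s(1-\xi)+a_a\xi]\varpi W/z$, where $a_s$ and $a_a$ are the values of $2V_z/W_{zz}$ at $(0,0)$ and $(\ell,0)$. By (3.10) and (3.5), $\int V_1\chi$ has the value claimed in (3.9).

**Remainder.** We have $V-V_1=\rho f$, where $f$ is odd, bounded in $C^\alpha$, and zero at the corners. It remains to show that $\int\rho f\chi=O(L)$.

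Let $d_0=L^{1/100}$. Cut $f$ off so that it vanishes in the corner squares of side $d_0$. The resulting odd function $f_1$ is bounded in $C^\alpha$ and differs from $f$ by $O(d_0^\alpha)$.

Solve $Y\varphi=f_1$ along $\partial\Omega$, with $\varphi$ constant in the corner squares. The solution is single-valued because $f_1$ is odd. It can be taken $O(1)$, because at distance $d$ from a corner $|f_1|\lesssim d^\alpha$ and $|Y|\asymp d$. Extend it as a constant along normals up to distance $d_0$, and cut it off further inside. Then $|\nabla\varphi|\lesssim1/d_0$.

The layer lies within $L^{1/7}$ of $\partial\Omega$, so there $|Y\varphi-f|$ is bounded by a positive power of $L$. By (3.8), (3.2), (2.3) and (3.1),

$$\int\rho f\chi=\int\chi\,\mathbf U\cdot\nabla\varphi+o(L)=L\int\nabla\chi\cdot\nabla\varphi-L\int_{\rm pl}\varphi\,\partial_n\chi+o(L)=O(L).$$

This proves (3.9).

## 4. Linear stability analysis of rolls

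### 4.1. The crossroll mechanism

Let $b>0$. Multiplying (2.5) by $c$ and using (2.6) gives

$$(s+Lb^2)\|c\|^2+L\|\nabla c\|^2\lesssim\|\nabla\chi\|\,\|c\|^2+L\|c\|\,\|c\|_{H^1}.$$

So an eigenvalue $s\ge0$ requires $s+Lb^2\lesssim L^{1/7}$. We may therefore assume $0\le s\le1$ and $b\le L^{-1/2}$.

For a linear functional $F$, let $\mathcal SF$ be the solution $c$ of

$$\int\big(\nabla c\cdot\nabla\varphi+\kappa c\varphi+L^{-1}\varphi\,\mathbf U\cdot\nabla c\big)=F[\varphi]\qquad\text{for all }\varphi\in H^1 .$$

The eigenvalue problem is then $c=\psi'\mathcal SF_c$, where

$$F_c[\varphi]=-L^{-1}\int\varphi\,\mathbf u\cdot\nabla\chi+\int_{\rm pl}\varphi\,\partial_n\theta$$

and $(\mathbf u,v,\theta)$ is the response to $c$. We show that this problem is essentially of rank one.

**The total source.** Put $\mathcal N[c]=F_c[1]$. Integration by parts and (2.4) give

$$\mathcal N[c]=\frac{b^2}L\int V\chi+\int_{\rm pl}\partial_n\theta=\frac{b^2}L\int V\chi-b^2\int VT+(s+b^2)\int\theta.\tag{4.1}$$

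Apply (3.9), (2.6) and the embedding $H^{2+\alpha}\subset C^{1,\alpha}$ to the first form. This gives

$$|\mathcal N[c]|\lesssim\Lambda(1+b)^\alpha\|c\|_{1,b}.\tag{4.2}$$

**The rest of the source.** Let $F_c^0[\varphi]=F_c[\varphi-\langle\varphi\rangle]$ and $\mathcal Tc=\mathcal SF_c^0$.

The boundary conditions and continuity give $u=w=w_z=0$ on the plates and $u=0$ on the sides. Since $H^3\subset C^{1,1-\eta}$ for every $\eta>0$,

$$|u|\lesssim\rho^{1-\eta}\sin kx\,\|c\|_{1,b},\qquad|w|\lesssim\rho^{2-\eta}\|c\|_{1,b}.$$

By (2.8), near $\partial\Omega$ we can write $\mathbf u=\rho(a_1Y+a_2Z)$ with $|a_1|+|a_2|\lesssim\rho^{-\eta}\|c\|_{1,b}$. Use (3.1) and (3.4) where $\rho>L$, the bound on $\|\nabla\chi\|$ where $\rho<L$, and (3.2) in the core. We obtain

$$\|\rho^{-1}\mathbf u\cdot\nabla\chi\|_\rho\lessapprox L^{2/3}\|c\|_{1,b}.$$

The function $\mathbf u\cdot\nabla\chi$ is negligible in the core. So (2.11) gives

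$$|F_c^0[\varphi]|\lessapprox L^{1/6}\|c\|_{1,b}\|\varphi\|_* .$$

The function $c_0=\mathcal Tc$ has zero mean, since $F_c^0[1]=0$. It solves the equation preceding (2.12), with $\tilde q=\partial_n\theta$ and $G=-\rho^{-1}\mathbf u\cdot\nabla\chi-L\mathcal N[c]\,\omega$. By (4.2), $\|G\|_\rho\lessapprox L^{2/3}\|c\|_{1,b}$. The energy identity and (2.12), with $a=\langle c_0\rangle$, give

$$\|c_0\|_*^2+\kappa\|c_0\|^2\lessapprox L^{1/6}\|c\|_{1,b}\|c_0\|_*+L^{1/3}\|c\|_{1,b}^2 .$$

Hence

$$\|\mathcal Tc\|_{1,b}\lesssim L^{1/7}\|c\|_{1,b}.\tag{4.3}$$

Let $e$ be $\mathcal S$ applied to the functional $\varphi\mapsto\langle\varphi\rangle$. The eigenvalue problem now reads $c=\psi'(\mathcal Tc+\mathcal N[c]\,e)$. By (4.3), $s$ is an eigenvalue if and only if

$$\mathcal D(b,s):=\psi'\mathcal N\big[(1-\psi'\mathcal T)^{-1}e\big]=1.\tag{4.4}$$

The function $\mathcal D$ is real and continuous in $s$.

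### 4.2. The dispersion relation

Define

$$\Gamma(h)=\oint_{\Phi_0=h}|\nabla\Phi_0|\,dl,\qquad\Pi(h)=\oint_{\Phi_0=h}\frac{dl}{|\nabla\Phi_0|}.$$

Let $g_\kappa=g(\Phi_0)$ be the positive solution, regular at the centre, of

$$(\Gamma g')'=\kappa\,\Pi g,\qquad\int_\Omega g_\kappa=1.\tag{4.5}$$

Equivalently, $\int(\nabla g_\kappa\cdot\nabla\varphi+\kappa g_\kappa\varphi)=\kappa\varphi|_{\partial\Omega}$ for all $\varphi\in H^1$ that are functions of $\Phi_0$.

Let $V_{b,\kappa}=-v/b$ be the static response of the *pure-fluid* roll to $c=g_\kappa$. That is, solve (2.4) with base state $(\Phi_0,T_0)$ and $s=L=0$. Put

$$\mathcal M(b,\kappa)=\frac{b^2}\kappa\,\mathcal C[V_{b,\kappa}],\qquad\mathcal M_*=\sup_{\kappa\ge b^2>0}\mathcal M(b,\kappa).\tag{4.6}$$

These quantities involve neither $L$ nor $\psi$.

**Bounded $\kappa$.** The function $\tilde e=\kappa e$ has integral 1. The energy identity, (2.11) and (2.12) give $\|\tilde e\|_*^2\lesssim1+\|\tilde e\|_*$. Thus $\tilde e$ is bounded in $H^1$, and $\mathbf U\cdot\nabla\tilde e\to0$ in $L^2$.

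Every weak limit is therefore a function of $\Phi_0$. Testing with smooth functions of $\Phi$ removes the advective term and shows that the limit solves (4.5). Hence $\tilde e-g_\kappa\to0$ in $L^2$. The convergence is uniform for $\kappa\le\kappa_1$, because the argument applies along any sequence $\kappa_n$, including $\kappa_n\to0$.

In this range $s\le L\kappa_1\to0$. The last two terms of (4.1) are $O(\kappa)\|c\|$, since $s+b^2\le\kappa$. From (4.3), (2.7), (3.5) and (3.9) we obtain

$$\mathcal D(b,s)=\psi\Lambda\,\big[\mathcal M(b,\kappa)+o(1)\big]\qquad\text{uniformly for }\kappa\le\kappa_1.\tag{4.7}$$

**Large $\kappa$.** For $\kappa\ge1$ let $n^2=\|\nabla e\|^2+\kappa\|e\|^2=\langle e\rangle$. The trace inequality gives $|e^\circ|\lesssim\kappa^{-1/4}n$, and (2.12) gives $\|e\|_*\lesssim n+L^{1/4}$. By (2.11), $n\lesssim\kappa^{-1/4}+L^{1/7}$.

Combining this with (4.2), (4.3) and $b\le\min(\kappa^{1/2},L^{-1/2})$, we get

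$$|\mathcal D(b,s)|\lesssim\psi\Lambda\,(\kappa^{-1/5}+L^{1/12}).\tag{4.8}$$

Comparison with (4.7) shows that $|\mathcal M|\lesssim\kappa^{-1/5}$ for $\kappa\ge1$. Hence $0\le\mathcal M_*<\infty$.

### 4.3. Stability boundary of rolls

**Theorem.** *Assume (A1), (A2) and $\mathcal M_*>0$, and put $\mu_*=1/\mathcal M_*$. For any $\psi_1>0$ and $0<\eta<1$ there is $L_0>0$ such that, for $0<L<L_0$ and $0<\psi\le\psi_1$, the rolls of §3.2 exist and have the following properties.*

*(a) If $\psi\ln(1/L)\ge(1+\eta)\mu_*$, they have a real CR eigenvalue $s>0$ for some $b>0$.*

*(b) If $\psi\ln(1/L)\le(1-\eta)\mu_*$, they have no real CR eigenvalue $s\ge0$ for any $b>0$.*

*Proof.* (a) Choose $(b,\kappa)$ with $\mathcal M(b,\kappa)>\mathcal M_*/(1+\eta/2)$. By (4.7), $\mathcal D>1$ at $s=L(\kappa-b^2)\ge0$ for small $L$. At $s=1$, (4.8) gives $|\mathcal D|\lesssim\Lambda L^{1/12}$, so $\mathcal D<1$ there. Thus (4.4) has a root in between, and this root is positive.

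(b) Now $\psi\Lambda$ is bounded. By (4.8) there is a fixed $\kappa_1$ such that $|\mathcal D|<1$ for $\kappa\ge\kappa_1$. For $\kappa\le\kappa_1$, (4.7) gives $\mathcal D\le1-\eta+o(1)<1$. Values $s>1$ or $b>L^{-1/2}$ were excluded in §4.1. ∎

It remains to show that $\mathcal M_*>0$.

### 4.4. Small-amplitude rolls

Let $k=k_c$, the critical wavenumber of the pure fluid, and let $\epsilon=r-1$ be small. We use the classical results of Schlüter, Lortz & Busse (1965). Pure-fluid rolls and squares have $Nu-1\simeq\epsilon/n_R$ and $\epsilon/n_S$ respectively, with

$$n_R=0.69942-0.00472\sigma^{-1}+0.00832\sigma^{-2},\qquad n_S=0.77890+0.03996\sigma^{-1}+0.06363\sigma^{-2}.$$

In particular $n_S>n_R>0$ for every $\sigma$.

Let $\hat W(z)>0$ and $\hat\Theta(z)$ be the velocity and temperature of the critical mode, normalised by $\int_0^1\hat W\hat\Theta\,dz=R_c$. Then $W_0=A\hat W\cos k_cx+O(A^2)$ with $A^2\simeq2\epsilon/n_R$. The profile $\hat W$ has a single nondegenerate maximum and $\hat W''(0)>0$, which gives (A1).

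The cross-coupling coefficient of the amplitude equations is $2n_S/n_R-1$. The only small CR eigenvalue is therefore, to leading order, a negative multiple of

$$D(b)=2(n_S-n_R)\,\epsilon/n_R+\xi_0^2(b-k_c)^2>0,$$

where $\xi_0$ is the coherence length. Together with the supercritical bifurcation of the roll, this gives (A2).

At onset the linear problem is symmetric once the heat equation is divided by $R_c$. For $b$ near $k_c$, projection on the critical mode shows that the static response is $B$ times this mode, up to $O(\|c\|+A|B|)$, where

$$\ell R_c\,D(b)\,B\simeq\int_\Omega c\,\hat W .$$

For this mode continuity gives $b^2V=B\hat W'$. Also $\gamma_s\simeq\gamma_a\simeq A\hat W''(0)$ and $Q_0\simeq\ell R_c$. Hence

$$\mathcal M(b,\kappa)=\frac{1+o(1)}{3A\,D(b)}\int_\Omega\frac{g_\kappa}\kappa\,\hat W+O(1/A).$$

For $b$ away from $k_c$ the response is not resonant and $\mathcal M=O(1/A)$.

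By the maximum principle, $g_\kappa/\kappa$ decreases pointwise in $\kappa$. The supremum in (4.6) is therefore attained asymptotically at $b=k_c$, $\kappa=k_c^2$. It is positive, and

$$\mu_*\sim\frac{6\sqrt2\,k_c^2\,(n_S-n_R)}{n_R^{3/2}\,\overline W}\,(r-1)^{3/2},\qquad\overline W=\int_\Omega g_{k_c^2}\hat W>0.\tag{4.9}$$

Here $g$ solves (4.5) for the streamlines of $\hat W\sin k_cx$. The limit $L\to0$ is taken first and $r\to1$ second. In this sense the CR boundary obeys

$$r_{CR}-1\propto[\psi\ln(1/L)]^{2/3}.$$

As a rough check, not covered by the theorem, replace $g$ by its mean and take $\hat W\propto\sin^2\pi z$. Then $\overline W\approx3.7$, and $\mu_*\approx3.2\,(r-1)^{3/2}$ at $\sigma=10$. For $\psi=0.15$ and $L=0.01$ this gives $r_{CR}\approx1.36$. HLBJ report that the CR branch ends on the roll branch at $r\simeq1.36$ for these parameters. Such close agreement must be partly accidental, since their value comes from a coarse truncation and our corrections decay only logarithmically.

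### 4.5. Finite-amplitude rolls

Far from onset there is a sufficient condition that involves only the wall strains:

$$\gamma_s<\tfrac53\gamma_a\quad\Longrightarrow\quad\mathcal M_*>0.\tag{4.10}$$

To prove it, take $\kappa=b^2\to\infty$ and $c=g_\kappa/g(0)$. This function minimises $\|\nabla c\|^2+\kappa\|c\|^2$ among functions of $\Phi_0$ with boundary value 1, so $\|c\|\to0$. By (4.5), $0\le1-c\lesssim b^2\Phi_0$ near $\partial\Omega$. Hence $c\to1$ uniformly within $b^{-3/4}$ of each corner.

By (2.6), the advective and thermal terms in the momentum equations form a force whose $\|\cdot\|_{1,b}$ norm is $O(\|c\|)$. The Stokes estimate and the inequality $\|\nabla v\|_\infty\lesssim\|v\|_{H^1}^{1/2}\|v\|_{H^3}^{1/2}$ show that they change $b^2V_z$ by $O(\|c\|)=o(1)$.

What remains is Stokes flow driven by $c\,\mathbf e_z$. A Fourier mode in $x$ with total horizontal wavenumber $a$ obeys

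$$(\partial_z^2-a^2)^2w=a^2c,\qquad b^2V=(b^2/a^2)\,w_z .$$

Up to exponentially small terms from the upper plate, it follows that

$$b^2V_z\big|_{z=0}=b^2\int ze^{-az}c\,dz .$$

In physical space the kernel is $b^3z^2\mathrm K_1(bd)/(\pi d)$, where $d$ is the distance from the point of evaluation and $\mathrm K_1$ is the modified Bessel function. It is positive, has unit mass, and is concentrated at $d\sim1/b$. Hence $b^2V_z\to1$ at both corners, and

$$\mathcal M(b,b^2)=\frac{Q_0\,g(0)}{6b^2}\left(\frac5{\gamma_s}-\frac3{\gamma_a}+o(1)\right).$$

This proves (4.10). At onset $\gamma_s/\gamma_a=1$, so the condition holds there with a margin.

## 5. Conclusion

We have determined the stationary crossroll boundary of rolls as $L\to0$. The Lewis number and the separation ratio enter it only through $\psi\ln(1/L)$. The threshold $\mu_*$ follows from one ordinary differential equation, (4.5), and one static response of the pure-fluid roll. No concentration boundary layer has to be resolved.

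Consider any pure-fluid roll that satisfies (A1), (A2) and $\gamma_s<\frac53\gamma_a$. For every fixed $\psi>0$, the corresponding roll of the mixture is unstable once $L$ is small enough. For weak Soret coupling this happens at $\ln(1/L)\simeq\mu_*/\psi$. The stability balloon of the mixture therefore does not converge to that of the pure fluid, for any Prandtl number. The slowness of the logarithm is consistent with the resemblance between the two that HLBJ found at $L\approx10^{-2}$.

Part (a) of the theorem proves instability outright. Part (b) excludes stationary CR modes only. Oscillatory modes, the other instability mechanisms and the stability of squares are not treated here. We have also not proved that the strain condition holds throughout the pure-fluid balloon.

## References

Bensimon, D., Pumir, A. & Shraiman, B. I. 1989 *J. Phys. France* **50**, 3089.

Fannjiang, A. & Papanicolaou, G. 1994 *SIAM J. Appl. Math.* **54**, 333.

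Huke, B. & Lücke, M. 2002 Convective patterns in binary fluid mixtures with positive separation ratios. *Lect. Notes Phys.* **584**; arXiv:physics/0608280.

Huke, B., Lücke, M., Büchel, P. & Jung, Ch. 2000 *J. Fluid Mech.* **408**, 121.

Huke, B., Pleiner, H. & Lücke, M. 2007 *Phys. Rev. E* **75**, 036203.

Knobloch, E. 1980 *Phys. Fluids* **23**, 1918.

Novikov, A., Papanicolaou, G. & Ryzhik, L. 2005 *Commun. Pure Appl. Math.* **58**, 867.

Rhines, P. B. & Young, W. R. 1983 *J. Fluid Mech.* **133**, 133.

Schlüter, A., Lortz, D. & Busse, F. 1965 *J. Fluid Mech.* **23**, 129.

Shraiman, B. I. 1987 *Phys. Rev. A* **36**, 261.

Weggler, S., Huke, B. & Lücke, M. 2010 Roll and square convection in binary liquids: a few-mode Galerkin model. *Phys. Rev. E* **81**; arXiv:0909.0860.

Young, W., Pumir, A. & Pomeau, Y. 1989 *Phys. Fluids A* **1**, 462.
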